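\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spin}{\mathrm{Spin}}

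\begin{document}

\title[Principal bundles on the plane]{Rationality of moduli spaces of principal bundles on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_G(n)$ be the moduli space of principal $G$-bundles of charge $n$ on the complex projective plane which are trivial on a general line. We prove that, for $n$ above an explicit bound, $M_G(n)$ is rational in the following cases: $G=\Sp_{2r}$ and $8\nmid\gcd(2r,n)$; $G=\Spin_r$ and $n$ odd; $G=G_2$; $G=F_4$ and $3\nmid n$. For $\Sp_{2r}$ and all $n>2r$ we show that the birational type depends only on the dimension and on the $2$-part of $\gcd(2r,n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

A basic question about a unirational moduli space is whether it is rational. We study it for principal bundles on $\PP^2$, over the field $\CC$. Let $G$ be a simple, simply connected algebraic group. The topological type of a $G$-bundle on $\PP^2$ is an integer $n$, its \emph{charge}. The vector bundle associated with the standard representation has $c_2=n$ for $\SL_r$ and $\Sp_{2r}$, $c_2=2n$ for $\Spin_r$ and $G_2$, and $c_2=6n$ for $F_4$. The bundles of charge $n$ with a trivialization along a fixed line form a smooth irreducible variety $\Bun_G^n$ \cite{BFG}, the algebraic model of the space of framed instantons on the four-sphere \cite{Do}. The group $G$ acts by changing the trivialization, and the birational quotient
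\[
M_G(n)=\Bun_G^n/G
\]
is the moduli space of $G$-bundles of charge $n$ which are trivial on a general line. It is unirational, and we want to know when it is rational.

For $G=\SL_r$ this is a classical problem. Rationality for $r=2$ is the outcome of work of Barth \cite{Ba}, Maruyama \cite{Mar}, Ellingsrud and Str{\o}mme \cite{ES} and Maeda \cite{Mae}. In higher rank, Katsylo \cite{Ka2} and Schofield \cite{Scho} reduced the question to the one for conjugation invariants of matrices of size $\gcd(r,n)$, which gives rationality if this number is at most $4$. Symplectic and orthogonal bundles on the plane were studied by Ottaviani \cite{Ot} and by Abuaf and Boralevi \cite{AB}, who proved irreducibility results. On curves there is a rationality theorem for symplectic bundles, due to Biswas and Hoffmann \cite{BH}. On the plane we know of no earlier rationality theorem for a group which is not of type $A$.

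\

The following table collects the cases in which Theorems \ref{tSp}, \ref{tSpin}, \ref{tG2} and \ref{tF4} give rationality. Here $t(G)$ is the least number of long root elements that generate the Lie algebra of $G$; it was computed in \cite{CSUW}. For $n\ge t(G)$ the general bundle has only central automorphisms, and we restrict attention to this range.

\

\begin{center}
\begin{tabular}{|c|c|c|}\hline
Group $G$ & $t(G)$ & $M_G(n)$ is rational for \\ \hline\hline
$\Sp_{2r}$, $r\ge2$ & $2r$ & $n>2r$ with $8\nmid\gcd(2r,n)$ \\ \hline
$\Spin_r$, $r\ge7$ & $\lceil r/2\rceil$ & odd $n\ge\max\{r/2,\,(2r-7)/3\}$ \\ \hline
$G_2$ & $4$ & all $n\ge4$ \\ \hline
$F_4$ & $5$ & $n\ge5$ with $3\nmid n$ \\ \hline
\end{tabular}
\end{center}

\

For the symplectic group we prove the full analogue of the reduction of Katsylo and Schofield. If $n>2r$ is even and $e$ is the largest power of $2$ dividing $2r$ and $n$, then the function field of the moduli space is purely transcendental over the centre of the generic algebra of degree $e$ with symplectic involution. We do not decide rationality when $8\mid e$. Nor do we treat $E_6$, $E_7$, $E_8$, or the charges for $\Spin_r$ and $F_4$ which are missing from the table.

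\

The method is as follows. Let $X$ be the closed orbit in the projectivized Lie algebra. The factorization property of \cite{BFG} implies that $M_G(n)$ is birational to the product of $\Sym^n(X)/G$ with an affine space of dimension $3n$. So it is enough to show that $\Sym^n(X)/G$ becomes rational after adding at most $3n$ variables. We spend these variables on an auxiliary homogeneous space of small dimension, and pass to the stabilizer of one of its points. This kind of reduction was used in \cite{BBB} to bound levels of stable rationality of linear quotients. In our situation it requires a rational point on a twisted form of the homogeneous space, and this is where the divisibility conditions on $n$ come from. For even $n$ we also use two Euclidean algorithms, which linearize symmetric powers of projective spaces and of quadrics.

Section \ref{sModel} sets up the birational model, and Section \ref{sParabolic} contains the reduction to a parabolic subgroup. Sections \ref{sSp} to \ref{sF4} go through the groups in the order of the table.

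\section{The birational model}\label{sModel}

All quotients are birational quotients. We write $Y\approx Z$ for birational equivalence, and $Y\succeq Z$ if $Y\approx Z\times\Aa^k$ for some $k\ge0$. A subvariety $S$ of a $\Gamma$-variety $B$ is a \emph{section with group} $H\subset\Gamma$ if it is $H$-stable and $\Gamma\times_HS\to B$ is birational. In that case $B/\Gamma\approx S/H$. We first record some standard facts.

\begin{lemma}\label{lTools}
Let a linear algebraic group $\Gamma$ act generically freely on an irreducible variety $B$, and put $K=\CC(B)^\Gamma$.
\begin{itemize}
\item[(1)] If $E\to B$ is a $\Gamma$-vector bundle of rank $k$, then $E/\Gamma\approx B/\Gamma\times\Aa^k$.
\item[(2)] Let $\Gamma$ act on a flag variety $F$ of a connected reductive group through a homomorphism to that group. Let $F_K$ be the generic fibre of $(B\times F)/\Gamma\dashrightarrow B/\Gamma$, that is, the twist of $F$ by the generic torsor. If $F_K$ has a $K$-point, then $(B\times F)/\Gamma\approx B/\Gamma\times\Aa^{\dim F}$.
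\item[(3)] Let $\Gamma=H\times\fS_n$ and $B=B_1^n$, and let $E_1\to B_1$ be a dominant $H$-morphism with irreducible fibres of dimension $k$. Put $\Gamma'=H\times\fS_{n-1}$ and $L=\CC(B)^{\Gamma'}$. If the generic fibre of $(E_1\times B_1^{n-1})/\Gamma'\dashrightarrow B/\Gamma'$ is rational over $L$, then $E_1^n/\Gamma\approx B/\Gamma\times\Aa^{kn}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is the no-name lemma \cite{BK}. Part (2) holds because a projective homogeneous variety with a rational point is rational \cite[21.20]{Bo}. In (3), the generic fibre of $E_1^n/\Gamma\dashrightarrow B/\Gamma$ is the Weil restriction from $L$ to $K$ of the given $L$-variety, and Weil restriction preserves rationality.
\end{proof}

The centre of $G$ acts trivially on $\Bun_G^n$. From now on, whenever we form a quotient by $G$, the letter $G$ stands for the adjoint group. Let $\fg$ be its Lie algebra, $\OO\subset\fg$ the orbit of long root elements, and $X=\PP(\OO)$. We use the following known description of $\Bun_G^n$; see \cite{BFG}, and \cite[\S2]{BFN} for a summary.

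\begin{proposition}\label{pFactor}
There is a $G$-equivariant birational equivalence
\[
\Bun_G^n\approx\Sym^n(\Aa^2\times\OO),
\]
where $G$ acts trivially on $\Aa^2$.
\end{proposition}

We recall where it comes from. Fix a point on the framing line. The other lines through this point are parametrized by $\Aa^1$, and the divisor of jumping lines defines a $G$-invariant morphism $\Bun_G^n\to\Sym^n\Aa^1$. Away from these lines the framing trivializes the bundle, so a framed bundle is a modification of the trivial one along them. Modifications with disjoint supports can be superposed, and this operation commutes with $G$. This is the factorization property. Over reduced divisors it identifies $\Bun_G^n$ with $\Sym^n(\Bun_G^1)$, and one has $\Bun_G^1=\Aa^2\times\OO$.

\begin{lemma}\label{lFree}
Let $n\ge t(G)$. If $n\ge3$, then $G$ acts generically freely on $X^n$. If $n\ge5$, then so does $G\times\fS_n$.
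\end{lemma}

\begin{proof}
Let $\kappa$ be the Killing form and let $e_1,\dots,e_n\in\OO$ be general. They generate $\fg$. As $\OO$ spans $\fg$, the numbers $\kappa(e_i,e_j)$, $i\ne j$, and $\kappa([e_1,e_2],e_3)$ are nonzero. If $ge_i=c_ie_i$ for all $i$, then $c_ic_j=1$ for $i\neq j$ and $c_1c_2c_3=1$. Hence all $c_i$ are $1$, and $g=1$.

For the second assertion we need that $\fS_n$ acts faithfully on $\CC(X^n)^G$. The invariant
\[
\frac{\kappa(e_1,e_2)\kappa(e_3,e_4)}{\kappa(e_1,e_3)\kappa(e_2,e_4)}
\]
restricts to the square of a cross-ratio on the conic $\PP^1\subset X$ given by a long root $\mathfrak{sl}_2$. So the kernel of the action does not contain the $3$-cycles. Being normal in $\fS_n$ with $n\ge5$, it is trivial.
\end{proof}

\begin{definition}
We put $N_G(n)=\Sym^n(\Aa^1\times X)/G$ and $Y_G(n)=\Sym^n(X)/G$.
\end{definition}

\begin{proposition}\label{pModel}
Let $n\ge t(G)$. If $n\ge3$, then $M_G(n)\approx N_G(n)\times\Aa^{2n}$. If $n\ge5$, then $M_G(n)\approx Y_G(n)\times\Aa^{3n}$.
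\end{proposition}

\begin{proof}
The variety $(\Aa^2\times\OO)^n$ is open in a $(G\times\fS_n)$-vector bundle of rank $2n$ over $(\Aa^1\times X)^n$, and in one of rank $3n$ over $X^n$. In both cases the action on the base is generically free by Lemma \ref{lFree}, so Lemma \ref{lTools}(1) applies.
\end{proof}

\section{The reduction to a parabolic subgroup}\label{sParabolic}

In this section $n\ge\max\{t(G),5\}$. Let $K$ be the function field of $Y_G(n)$. The generic fibre of $\Sym^n(X)\dashrightarrow Y_G(n)$ is a $G$-torsor over $K$. Let $X_K$ be the corresponding twist of $X$.

\begin{remark}\label{rPoint}
The field $L=\CC(X^n)^{G\times\fS_{n-1}}$ has degree $n$ over $K$. The first projection $X^n\to X$ defines an $L$-point of $X_K$.
\end{remark}

The highest root defines a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ with $\dim\fg_2=1$. The stabilizer of the point $[\fg_2]\in X$ is $P=H\ltimes U$, where $H$ has Lie algebra $\fg_0$ and $U$ has Lie algebra $\fu=\fg_1\oplus\fg_2$. Let $H_0$ be the kernel of the character by which $H$ acts on $\fg_2$. In the cases we need, the image of $H_0$ in $\mathrm{GL}(\fg_1)$ is that of the following group.

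\

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Type & $\dim X$ & Group & $\fg_1$ \\ \hline\hline
$\Sp_{2r}$ & $2r-1$ & $\Sp_{2r-2}$ & $\CC^{2r-2}$ \\ \hline
$\Spin_r$ & $2r-7$ & $\SL_2\times\SO_{r-4}$ & $\CC^2\otimes\CC^{r-4}$ \\ \hline
$F_4$ & $15$ & $\Sp_6$ & $\Lambda^3_0\CC^6$ \\ \hline
\end{tabular}
\end{center}

\

\begin{proposition}\label{pParabolic}
If $3n\ge\dim X$ and $X_K$ has a $K$-point, then
\[
M_G(n)\succeq\fg_1^{\,n-1}/H_0 .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{pModel} and Lemma \ref{lTools}(2),
\[
M_G(n)\succeq(X^n\times X)/(G\times\fS_n)\approx X^n/(P\times\fS_n).
\]
The open $P$-orbit in $X$ is a copy of $U$, on which $U$ acts by left translation and $H$ by conjugation. Identify $U$ with $\fu$ by the exponential map. Translation by $\xi$ changes the sum $\eta=\sum\xi_i$ of a tuple $(\xi_i)\in\fu^n$ into
\[
n\xi+\eta+\tfrac12[\xi,\eta].
\]
Looking first at the component in $\fg_1$ and then at the one in $\fg_2$, we see that this vanishes for exactly one $\xi$. So the tuples with sum zero form a section with group $H\times\fS_n$. This section is $\fu\otimes R$, where $R$ is the standard representation of $\fS_n$ of dimension $n-1$.

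Project $\fu\otimes R$ to $\PP(\fg_2\otimes R)=\PP(R)$. This makes it birational to the vector bundle
\[
(\fg_1\otimes R\otimes\mathcal{O})\oplus(\fg_2\otimes\mathcal{O}(-1))
\]
over $\PP(R)$. The group $H$ acts trivially on $\PP(R)$, and $\fS_n$ acts faithfully. Hence $R\otimes\mathcal{O}$ and $\mathcal{O}(-1)$ have $\fS_n$-invariant rational trivializations, and
\[
(\fu\otimes R)/(H\times\fS_n)\approx(\fg_1^{\,n-1}\oplus\fg_2)/H\times\PP(R)/\fS_n .
\]
The last factor is a weighted projective space, so it is rational. The first is birational to $\fg_1^{\,n-1}/H_0$, because $H$ is transitive on $\fg_2\setminus\{0\}$.
\end{proof}

\section{The case of $\Sp_{2r}$}\label{sSp}

For even $d$ put
\[
Z_d=\End(\CC^d)^2/\PSp_d ,
\]
and let $Z_1$ be a point. The function field of $Z_d$ is the centre of the generic algebra of degree $d$ with symplectic involution, in two variables.

\begin{theorem}\label{tSp}
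Let $r\ge2$ and $n>2r$, and let $e$ be the largest power of $2$ which divides $2r$ and $n$. Then $M_{\Sp_{2r}}(n)\succeq Z_e$. If $e\le4$, then $M_{\Sp_{2r}}(n)$ is rational.
\end{theorem}

Here $X=\PP(V)$, where $V=\CC^{2r}$. The relation between symmetric powers of projective spaces and central simple algebras was studied in \cite{KS}. We need an equivariant statement, which we get from the observer normal form of linear control theory.

\begin{lemma}\label{lNormalForm}
Let $n=2ra+s$ be even, with $a\ge1$ and $0\le s<2r$. Let $S\subset V$ be a nondegenerate subspace of dimension $s$. Then
\[
N_{\Sp_{2r}}(n)\approx\bigl(\End(V)^a\oplus\End(S)\bigr)/\bigl(\Sp(S)\times\Sp(S^\perp)\bigr).
\]
\end{lemma}

\begin{proof}
Consider triples $(E,\tau,p)$ consisting of an $n$-dimensional vector space $E$, an endomorphism $\tau$ of $E$, and a linear map $p\colon E\to V$. By diagonalizing $\tau$ one sees that general isomorphism classes of triples are parametrized by $\Sym^n(\Aa^1\times\PP(V))$.

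Impose the following open conditions: the map
\[
(p,p\tau,\dots,p\tau^{a-1})\colon E\to V^a
\]
is surjective, and $p\tau^a$ maps its kernel isomorphically onto a nondegenerate subspace $S\subset V$. Then $v_j=p\tau^j$, $0\le j<a$, and $w=\mathrm{pr}_S\,p\tau^a$ identify $E$ with $V^a\oplus S$. In these coordinates $p=v_0$ and
\[
\tau(v_0,\dots,v_{a-1},w)=\bigl(v_1,\dots,v_{a-1},\,w+\beta(v),\,\gamma(v,w)\bigr)
\]
for unique linear maps $\beta\colon V^a\to S^\perp$ and $\gamma\colon V^a\oplus S\to S$. Conversely, any $(S,\beta,\gamma)$ defines a triple which satisfies the conditions and gives back $(S,\beta,\gamma)$. In particular the conditions hold in general. The pairs $(\beta,\gamma)$ form the space $\End(V)^a\oplus\End(S)$, and $\Sp(V)$ is transitive on the subspaces $S$.
\end{proof}

For symplectic spaces $S,S'$ of dimensions $b,c\ge0$ with $b+c\ge4$, put
\[
E(b,c)=\End(S\oplus S')/\bigl(\Sp(S)\times\Sp(S')\bigr).
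\]
Modulo the diagonal $\pm1$ this action is generically free, because in dimension at least $4$ a general endomorphism and its adjoint generate the full matrix algebra. (Take the skew-adjoint part diagonal with distinct eigenvalues, and the self-adjoint part general.)

\begin{lemma}\label{lEuclidSp}
If $b,c>0$, then $E(b,c)\succeq Z_{\gcd(b,c)}$.
\end{lemma}

\begin{proof}
Let $b\ge c$. The block $\varphi\in\Hom(S',S)$ of a general endomorphism is injective and has nondegenerate image. Prescribing the image $S_1$ gives a section with group $\Sp(S_1)\times\Sp(S_1^\perp)\times\Sp(S')$. The last factor acts freely on the isomorphisms $S'\to S_1$, and the quotient is the set of nondegenerate forms in $\Lambda^2S_1^\vee$. Using $\varphi$ to replace $S'$ by $S_1$ in the other three blocks, we find that $E(b,c)$ is birational to the quotient of
\[
\End(S)\oplus\End(S_1)\oplus\Hom(S,S_1)\oplus\Lambda^2S_1^\vee
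\]
by $\Sp(S_1)\times\Sp(S_1^\perp)$. If $b>c$, apply Lemma \ref{lTools}(1) over the first summand to get $E(b,c)\succeq E(b-c,c)$. If $b=c$, apply it over the first two summands to get $E(c,c)\succeq Z_c$. The assertion follows by induction on $b+c$.
\end{proof}

Up to stable equivalence, the next lemma is due to Saltman \cite{Sa}.

\begin{lemma}\label{lZ}
Let $d$ be even, and let $e$ be the largest power of $2$ dividing $d$. Then $Z_d\succeq Z_e$. Moreover $Z_2$ and $Z_4$ are rational.
\end{lemma}

\begin{proof}
Suppose $d>e$. Then $Z_d\approx E(d,0)\times\Aa^{d^2}$. The generic $\PSp_d$-torsor over $E(d,0)$ gives a central simple algebra of degree $d$ and exponent at most $2$. Its index divides $e$, so the twist of the Grassmannian $\Gr(e,d)$ has a rational point. As $e(d-e)\le d^2$, Lemmas \ref{lTools}(2) and \ref{lEuclidSp} give
\[
Z_d\succeq\bigl(\End(\CC^d)\times\Gr(e,d)\bigr)/\PSp_d\approx E(e,d-e)\succeq Z_e .
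\]

The invariants of two $2\times2$ matrices form a polynomial ring, so $Z_2$ is rational. Next, $Z_4\succeq E(4,0)$, and
\[
E(4,0)=(\mathfrak{so}_5\oplus\CC^5\oplus\CC)/\SO_5 .
\]
For a general pair $(A,v)\in\mathfrak{so}_5\oplus\CC^5$, orthonormalize $v,Av,\dots,A^4v$. This gives a basis, unique up to signs, in which $A$ is tridiagonal and $v$ lies on the first axis. So there is a linear section whose group is finite and diagonal, and the quotient is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tSp}]
Let $n$ be odd. Then $X_K$ is the Severi--Brauer variety of an algebra of exponent at most $2$, which is split by the extension $L/K$ of odd degree. So the algebra is split, and Proposition \ref{pParabolic} applies. The quotient $(\CC^{2r-2})^{n-1}/\Sp_{2r-2}$ is the variety of skew forms of rank $2r-2$ on $\CC^{n-1}$. It is open in a vector bundle over a Grassmannian, hence rational.

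Let $n=2ra+s$ be even, and put $d=\gcd(2r,n)$. We use Proposition \ref{pModel}, Lemma \ref{lNormalForm} and Lemma \ref{lTools}(1). If $s>0$, they give $M_{\Sp_{2r}}(n)\succeq E(s,2r-s)$, and $E(s,2r-s)\succeq Z_d$ by Lemma \ref{lEuclidSp}. If $s=0$, then $a\ge2$ and $d=2r$, and they give $M_{\Sp_{2r}}(n)\succeq Z_d$ directly. Lemma \ref{lZ} finishes the proof.
\end{proof}

\begin{remark}
For $e=8$ the moduli space is retract rational, since $Z_8$ is \cite{ST}. In the boundary case $n=2r$ the proof shows that it is birational to $E(2r,0)\times\Aa^{2n}$, hence stably birational to $Z_e$.
\end{remark}

\section{The case of $\Spin_r$}\label{sSpin}

\begin{theorem}\label{tSpin}
Let $r\ge7$, and let $n$ be odd with $2n\ge r$ and $3n\ge2r-7$. Then $M_{\Spin_r}(n)$ is rational.
\end{theorem}

For $r\le17$ the last inequality follows from the other hypotheses. We begin with the linear quotient which occurs in Proposition \ref{pParabolic}.

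\begin{lemma}\label{lLinearSO}
If $m\ge3$ and $2k\ge m$, then $(\CC^2\otimes\CC^m)^k/(\SL_2\times\SO_m)$ is rational.
\end{lemma}

\begin{proof}
Put $j=\lfloor m/2\rfloor$, $W_0=(\CC^2)^j$ and $W_1=(\CC^2)^{k-j}$. The representation is $\Hom(W_0,\CC^m)\oplus\Hom(W_1,\CC^m)$. Let $u\colon W_0\to\CC^m$ be the first component of a general element, and let $q\in\Sym^2W_0^\vee$ be the form induced by $u$. We first divide by $\SO_m$. Then we use that all linear quotients by $\SL_2$ are rational \cite{BK,Ka1}.

Let $m$ be odd. Then $\SO_m$ acts simply transitively on the maps $u$ with given $q$. The map $u$ and the cross product of its $m-1$ columns identify $\CC^m$ with $W_0\oplus\CC$. So the quotient by $\SO_m$ is $\SL_2$-equivariantly birational to the representation $\Sym^2W_0^\vee\oplus\Hom(W_1,W_0\oplus\CC)$, and we are done.

Let $m$ be even, so that $j\ge2$ and $u$ is an isomorphism. With $\delta=\det u$, the quotient by $\SO_m$ is
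\[
\{(q,\delta)\mid\det q=\delta^2\}\times\Hom(W_1,W_0),
\]
and $\SL_2$ acts on it through $\mathrm{PGL}_2$. Orthogonalization by $2\times2$ blocks replaces $q$, birationally and equivariantly, by binary forms $q_1,\dots,q_j$ and $\binom j2$ elements of $\End(\CC^2)$. View the $q_i$ as traceless matrices, and put $z=q_1\cdots q_j$. The equation becomes $\det z=\delta^2$.

Given $z$ and $q_3,\dots,q_j$, we know the product $w=q_1q_2$. The matrix $q_1=wq_2^{-1}$ is traceless if and only if $\mathrm{tr}(wq_2)=0$, which is one linear condition on $q_2$. Thus our variety is birational to an equivariant vector bundle of rank $2$ over the product of the cone $\{\det z=\delta^2\}$ with a representation containing $\End(\CC^2)$.

Write $z=z_0+z'$ with $z_0$ scalar and $z'$ traceless. The cone has the equation $(\delta-z_0)(\delta+z_0)=\det z'$, so $(z',\delta-z_0)$ identifies it birationally with $\mathfrak{sl}_2\oplus\CC$. The base of the vector bundle is now a representation containing $\mathfrak{sl}_2^{\,2}$. It is generically free for $\mathrm{PGL}_2$, and we conclude by Lemma \ref{lTools}(1).
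\end{proof}

\begin{proof}[Proof of Theorem \ref{tSpin}]
The hypotheses imply $n\ge\max\{t(G),5\}$ and $3n\ge\dim X$. By Proposition \ref{pParabolic} and Lemma \ref{lLinearSO} it is enough to find a $K$-point on $X_K$.

The torsor over $K$ gives a central simple algebra $A$ of degree $r$ with an orthogonal involution, and $X_K$ is the variety of isotropic right ideals of reduced dimension $2$; see \cite{KMRT} for these notions. By Remark \ref{rPoint}, $A_L$ has such an ideal, so its index is at most $2$. The index of $A$ is a power of $2$ and $[L:K]$ is odd. Hence $A$ has index at most $2$ as well.

If $A$ is split, the involution is adjoint to a quadratic form, which has Witt index at least $2$ over $L$. By Springer's theorem \cite{Sp}, the Witt index does not change in extensions of odd degree.

If $A$ has index $2$, the involution is adjoint to a skew-hermitian form over a quaternion division algebra, and this form is isotropic over $L$. By the theorem of Parimala, Sridharan and Suresh \cite{PSS}, an anisotropic form of this kind stays anisotropic in extensions of odd degree. So the form is isotropic over $K$.

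In both cases $X_K$ has a $K$-point.
\end{proof}

\section{The case of $G_2$}\label{sG2}

\begin{theorem}\label{tG2}
$M_{G_2}(n)$ is rational for all $n\ge4$.
\end{theorem}

The main step is a birational version of the descent in the proof of Springer's theorem \cite{Sp}.

\begin{lemma}\label{lQuadric}
Let $(V,q)$ be a nondegenerate quadratic space of dimension at least $3$ with null cone $\cC$, and put $T_n=\Sym^n(\Aa^1\times\cC)$. For $n\ge2$ there is an $\mathrm{O}(V)$-equivariant birational equivalence $T_n\approx T_{n-2}\times V^2$. Consequently, and still equivariantly,
\[
T_n\approx V^n\quad(n\text{ even}),\qquad T_n\approx\Aa^1\times\cC\times V^{n-1}\quad(n\text{ odd}).
\]
\end{lemma}

\begin{proof}
By Lagrange interpolation, a dense open subset of $T_n$ consists of the pairs $(f,v)$ with $f\in\CC[t]$ monic and squarefree of degree $n$, $v\in V[t]$ of degree at most $n-1$, and $f\mid q(v)$.

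Let $T$ be the variety of triples $(f,g,v)$, where $v\in V[t]$ has degree at most $n-1$, the polynomials $f$ and $g$ are monic of degrees $n$ and $n-2$, the product $fg$ is squarefree, and $q(v)$ is a nonzero constant multiple of $fg$. It is not empty, since $q(v)$ is squarefree of degree $2n-2$ for general $v$. Forgetting $g$ identifies $T$ with an open subset of $T_n$.

On the other hand, divide with remainder:
\[
v=g\cdot(at+b)+v',\qquad a,b\in V,\quad\deg v'\le n-3 .
\]
The condition $g\mid q(v)$ is equivalent to $g\mid q(v')$, and $f$ is determined by $g$ and $v$. Hence $(f,g,v)\mapsto((g,v'),a,b)$ identifies $T$ with an open subset of $T_{n-2}\times V^2$. Both identifications are equivariant, and both ambient varieties are irreducible.
\end{proof}

Now let $V_7$ be the space of traceless octonions, $\cC$ its null cone, and $Q=\PP(\cC)$.

\begin{lemma}\label{lVectors}
For $k\ge3$ the group $G_2$ acts generically freely on $V_7^k$, on $\cC\times V_7^{k-1}$ and on $Q^k$. The first two quotients are rational.
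\end{lemma}

\begin{proof}
The action on $V_7^3$ is generically free, and its invariants are freely generated by the six scalar products and the value $\phi(v_1,v_2,v_3)$ of the invariant $3$-form \cite{Schw}. So there is a dense open subset of $V_7^3$, stable under $G_2\times\mathrm{GL}_3$, on which the action is free and these seven functions separate the orbits. This subset meets $\cC\times V_7^2$ and $\cC^3$, because a general three-dimensional subspace of $V_7$ has a basis of null vectors. Hence the action on $\cC\times V_7^2$ is generically free, and the quotient is birational to a coordinate hyperplane in $\Aa^7$. For $k>3$ apply Lemma \ref{lTools}(1).

Finally, if $g$ multiplies three general null vectors by scalars $c_i$, then the scalar products and $\phi$ give $c_ic_j=1$ and $c_1c_2c_3=1$. So $g$ fixes the three vectors, and $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tG2}]
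The variety $X$ parametrizes the planes in $V_7$ on which the octonion product vanishes. Let $F$ be the variety of pairs consisting of such a plane and a line $\ell$ in it. Over both $X$ and $Q$, it is the projectivization of an equivariant vector bundle of rank $2$. Over $X$ this is the tautological bundle. Over $Q$ it is the bundle with fibre $\mathrm{Ann}(\ell)/\ell$.

Put $\Gamma=G_2\times\fS_n$. It acts generically freely on $(\Aa^1\times X)^n$ and on $(\Aa^1\times Q)^n$, by Lemmas \ref{lFree} and \ref{lVectors}. We apply Lemma \ref{lTools}(3) to the two projections of $\Aa^1\times F$; each time the fibre over $L$ is a projective line. Together with Lemma \ref{lTools}(1) this gives
\begin{align*}
N_{G_2}(n)\times\Aa^n&\approx(\Aa^1\times F)^n/\Gamma\approx(\Aa^1\times Q)^n/\Gamma\times\Aa^n\\
&\approx(\Aa^1\times\cC)^n/\Gamma=T_n/G_2 .
\end{align*}
The last variety is rational by Lemmas \ref{lQuadric} and \ref{lVectors}. By Proposition \ref{pModel}, so is $M_{G_2}(n)$.
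\end{proof}

\section{The case of $F_4$}\label{sF4}

\begin{theorem}\label{tF4}
$M_{F_4}(n)$ is rational for all $n\ge5$ which are not divisible by $3$.
\end{theorem}

We keep the notation of Section \ref{sParabolic}. The torsor over $K$ corresponds to an Albert algebra $J$. It has invariants $f_3\in H^3(K,\ZZ/2)$ and $g_3\in H^3(K,\ZZ/3)$. The algebra is reduced if and only if $g_3=0$, and it is split if and only if in addition $f_3=0$ \cite[\S40]{KMRT}. By the list of Tits indices \cite{Ti}, a group of type $F_4$ whose twist of $X$ has a rational point is split. So $J_L$ is split, by Remark \ref{rPoint}. Restriction and corestriction show that
\begin{equation}\label{eAlbert}
J\text{ is reduced if }3\nmid n,\qquad J\text{ is split if }\gcd(n,6)=1 .
\end{equation}
We treat odd and even $n$ separately.

\begin{proposition}\label{pF4odd}
Theorem \ref{tF4} holds for odd $n$.
\end{proposition}

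\begin{proof}
By \eqref{eAlbert}, Proposition \ref{pParabolic} applies. So it suffices to show that $W^k/\Sp_6$ is rational for $k\ge4$, where $W=\Lambda^3_0\CC^6$ has dimension $14$.

The trace form of $W^2$ is $5/4$ times the Killing form. As this ratio exceeds $1$, the generic stabilizer in $W^2$ is finite \cite[\S7]{PV}. Adding a faithful representation makes it trivial, so $W^3$ and $W^2\oplus\CC^6$ are generically free. Lemma \ref{lTools}(1) gives
\begin{align*}
W^k/\Sp_6\succeq W^3/\Sp_6\times\Aa^{14}&\approx(W^3\oplus\CC^6)/\Sp_6\times\Aa^8\\
&\approx(W^2\oplus\CC^6)/\Sp_6\times\Aa^{22}.
\end{align*}
The group $\Sp_6$ is rational of dimension $21$, and all its torsors over fields are trivial. Hence $(W^2\oplus\CC^6)/\Sp_6\times\Aa^{21}$ is birational to $W^2\oplus\CC^6$.
\end{proof}

For even $n$ we pass to the subgroup $\Spin_9$. Under it $\fg=\mathfrak{so}_9\oplus\Delta$, where $\Delta$ is the spin representation. Let $\Sigma\subset\Delta$ be the orbit of a highest weight vector. It has dimension $11$, and each $s\in\Sigma$ determines an isotropic subspace $U_s\subset\CC^9$ of dimension $4$.

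\begin{lemma}\label{lSpinors}
The projection $\fg\to\Delta$ maps a dense $\Spin_9$-stable open subset of $\OO$ onto $\Sigma$. Its fibre over $s$ is an affine quadric in $\Lambda^2U_s$, with smooth projective closure, whose part at infinity is $\Gr(2,U_s)$.
\end{lemma}

\begin{proof}
In the usual coordinates the highest weight of $\Delta$ is the short root $\beta=\frac12(\epsilon_1+\dots+\epsilon_4)$. In the grading of $\fg$ by $\beta^\vee$, the top piece is spanned by the root spaces of $\beta$ and of the six long roots $\epsilon_i+\epsilon_j$. It is thus $\Lambda^2U_s\oplus\CC s$, where $s$ is a root vector for $\beta$, and it is stable under the stabilizer of the line $\CC s$ in $\Spin_9$.

This piece is the seven-dimensional orthogonal representation of a Levi subgroup of type $B_3$. Its nonzero null vectors form one orbit, which contains long root vectors and therefore lies in $\OO$. By $\SL(U_s)$-invariance, the quadratic form is $\mathrm{Pf}(a)-cx^2$ at the point $a+xs$, with $c\ne0$. So $\OO$ contains the quadric $\mathrm{Pf}(a)=c$ over $s$. The translates of this quadric form a bundle over $\Sigma$ of dimension $11+5=\dim\OO$.
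\end{proof}

We also need some classical facts about $\Delta$. A general element of $\Delta$ is a sum of two elements of $\Sigma$. A non-isotropic line in $\Delta$ is a section with group $\Spin_7\times\{\pm1\}$, where $-1$ is the centre of $\Spin_9$. Under $\Spin_7\subset\Spin_8$ one has $\Delta=\Delta_+\oplus\Delta_-$, with $\Delta_+$ the spin representation of $\Spin_7$ and $\Delta_-=\CC\oplus\CC^7$. The projection of $\Sigma$ to $\Delta_+$ is generically a vector bundle of rank $4$ over the null cone $\cC_+\subset\Delta_+$. Finally, a non-isotropic line in $\Delta_+$ is a section for $\Spin_7$ with group $G_2\times\{\pm1\}$, and $\Delta_\pm=\CC\oplus V_7$ under $G_2$.

In both sections the factor $\{\pm1\}$ is harmless. After multiplying all other spinor variables by the coordinate on the line, it acts on that coordinate only.

\begin{proposition}\label{pF4even}
Theorem \ref{tF4} holds for even $n$.
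\end{proposition}

\begin{proof}
Here $n\ge8$. Put $\Gamma_9=\Spin_9\times\fS_n$ and $\Gamma_7=\Spin_7\times\fS_n$.

We first check that $\Gamma_9$ acts generically freely on $\Sigma^n$, and $\Gamma_7$ on $\cC_+^n$. In both cases $\fS_n$ acts faithfully on the scalar products of the spinors. A general point of $\cC_+^n$ spans $\Delta_+$, so its stabilizer in $\Spin_7$ is trivial. A general point of $\Sigma^n$ yields, by adding in pairs, a general point of $\Delta^3$. By the two sections above, the stabilizer of that point is the stabilizer in $G_2$ of three general vectors of $V_7$, which is trivial.

The Cayley plane of rank one elements of the Albert algebra is a flag variety of $E_6$ of dimension $16$, and it contains $F_4/\Spin_9$ as an open orbit. Its twist has a $K$-point, because $J$ is reduced by \eqref{eAlbert}. By Proposition \ref{pModel} and Lemma \ref{lTools}(2) and (1),
\[
M_{F_4}(n)\approx X^n/\Gamma_9\times\Aa^{3n-16}\approx\OO^n/\Gamma_9\times\Aa^{2n-16}.
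\]

Now apply Lemma \ref{lTools}(3) to the bundle of Lemma \ref{lSpinors}. The spaces $U_s$ form an equivariant vector bundle, so the twisted Grassmannian at infinity has rational points. Hence the twisted quadric is rational. This gives the first of the following equivalences:
\begin{align*}
M_{F_4}(n)&\approx\Sigma^n/\Gamma_9\times\Aa^{7n-16}\\
&\approx(\Sigma^n\times\Delta)/\Gamma_9\times\Aa^{7n-32}\\
&\approx\Sigma^n/\Gamma_7\times\Aa^{7n-31}\\
&\approx\cC_+^n/\Gamma_7\times\Aa^{11n-31}\\
&\approx(\Aa^1\times\cC_+)^n/\Gamma_7\times\Aa^{10n-31}\\
&\approx\Delta_+^n/\Spin_7\times\Aa^{10n-31}.
\end{align*}
The third uses the section in $\Delta$, the last is Lemma \ref{lQuadric} for even $n$, and the others are Lemma \ref{lTools}(1). Finally, the section in $\Delta_+$ gives
\[
\Delta_+^n/\Spin_7\approx V_7^{n-1}/G_2\times\Aa^n ,
\]
which is rational by Lemma \ref{lVectors}.
\end{proof}

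Propositions \ref{pF4odd} and \ref{pF4even} together prove Theorem \ref{tF4}.

\end{document}
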